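\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsfonts,enumerate,hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Hc}{\mathcal{H}^1_\infty}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Capa}{Cap}
\DeclareMathOperator{\diam}{diam}

\title[Capacity and the rotation of parallel segments]{Logarithmic Capacity and the Simultaneous Rotation of Parallel Line Segments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
K\"ok\'enyesi constructed full rotations of the unit square in which the areas swept by the individual vertical segments are uniformly small. We show that the area which a whole family $E\times[0,1]$ of segments has to sweep is governed by the logarithmic capacity of $E$. If the square is cut into $n$ vertical strips and $s<1/2$, then one rotation is optimal, up to a constant factor, for all unions of at most $n^s$ strips at once. The estimate fails for $s=1/2$.

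We also prove that, for an arbitrary $E\subset[0,1]$, the set $E\times[0,1]$ has the strong Kakeya property if and only if the closure of $E$ has logarithmic capacity zero. As an application we find new sets with this property in $\R^3$.
\end{abstract}

\maketitle

\section{Introduction}

By Besicovitch's solution \cite{Be} of the Kakeya needle problem, a line segment can be turned around inside a planar set of arbitrarily small area. Davies \cite{Da} extended this to finite families of parallel segments, moved as one rigid body. K\"ok\'enyesi \cite{Ko} went further: for each $\eps>0$ he found a full rotation of the unit square in which none of the segments $\{t\}\times[0,1]$ sweeps more than $\eps$ area. His theorem gives no rate, and no bound for the area swept by infinitely many of the segments together. Our main result gives the optimal bound for unions of strips.

For a compact set $E\subset\R$ let
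\[
\Capa(E)=\frac1{\inf_\mu \I(\mu)},\qquad \I(\mu)=\iint\Big(1+\log^+\frac1{|t-t'|}\Big)\,d\mu(t)\,d\mu(t'),
\]
where $\mu$ runs over the probability measures on $E$. Thus $\Capa(E)=0$ exactly when $E$ has logarithmic capacity zero.

\begin{theorem}\label{t:main}
Let $0\le s<1/2$. For every $n\ge2$ there is a continuous full rotation of the unit square with the following property. Whenever $E$ is a union of at most $n^s$ of the intervals $[\frac{i-1}n,\frac in]$, $1\le i\le n$, the area swept by $E\times[0,1]$ is at most $C_s\Capa(E)$.

Conversely, for every full rotation and every compact $E\subset[0,1]$, the area swept by $E\times[0,1]$ is at least $\Capa(E)/48$.
\end{theorem}

Already the case $s=0$ strengthens K\"ok\'enyesi's theorem: every vertical strip of width $1/n$ sweeps area $O(1/\log n)$, which is the best possible order even for a single strip. For sets of measure zero no counting condition is needed.

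\begin{theorem}\label{t:family}
Let $\mathcal E$ be a family of non-empty compact subsets of $[0,1]$ of measure zero, and suppose that $\mathcal E$ is compact in the Hausdorff metric. For every $\eps>0$ there is a full rotation of the unit square in which each of the sets $E\times[0,1]$, $E\in\mathcal E$, sweeps area at most $C\sup_{E'\in\mathcal E}\Capa(E')+\eps$. Here $C$ is an absolute constant.
\end{theorem}

The family of singletons gives back the theorem of \cite{Ko}. Taking $\mathcal E=\{E\}$, we see that for every compact null set $E$ the infimum of the areas in which $E\times[0,1]$ can be rotated is comparable to $\Capa(E)$.

Following \cite{CHL}, we say that a subset of $\R^d$ has the \emph{strong Kakeya property} if any two orientation preserving isometries can be joined by a continuous path of isometries along which the set sweeps arbitrarily small measure.

\begin{theorem}\label{t:char}
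Let $E\subset[0,1]$ be an arbitrary set. Then $E\times[0,1]$ has the strong Kakeya property if and only if $\Capa(\overline E)=0$.
\end{theorem}

For example, a symmetric Cantor set whose $k$th stage consists of $2^k$ intervals of length $\ell_k$ has capacity zero if and only if $\sum2^{-k}\log(1/\ell_k)=\infty$, see \cite{Ca}. So the uncountable family of unit segments over this set can be rotated in arbitrarily small area if $\ell_k=\exp(-2^k/k)$ for large $k$, but not if $\ell_k=\exp(-2^k/k^2)$.

Several partial results in this direction were known. Cs\"ornyei, H\'era and Laczkovich \cite{CHL} proved that if a closed planar set can be moved in arbitrarily small area, then its non-trivial components lie on parallel lines or on concentric circles. Orponen \cite{Or} proved that a compact set containing a positive-dimensional family of segments in every direction has positive area. This does not apply to the two Cantor sets above, which have dimension zero. Chang and Cs\"ornyei \cite{CC} rotated bounded countable unions of parallel segments of finite total length; for unit segments this means a finite family. Results of a different kind, in which parts of the moving set are deleted, can be found in \cite{CC,JKKMS,LWW}. For a single strip of width $1/n$, the order $1/\log n$ goes back to C\'ordoba \cite{Co} and Keich \cite{Ke}.

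It is natural to hope that the bound $C\Capa(E)$ holds without any restriction on $E$. We show that this is false, and that the range of $s$ in Theorem~\ref{t:main} is the largest possible.

\begin{theorem}\label{t:sharp}
\begin{enumerate}[(a)]
\item There is a $c>0$ such that for every $\eps>0$ some finite union of intervals $E\subset[0,1]$ has $\Capa(E)<\eps$, although $E\times[0,1]$ sweeps area at least $c$ in every full rotation.
\item The first statement of Theorem~\ref{t:main} is false for $s=1/2$.
\end{enumerate}
\end{theorem}

By (a), capacity alone does not determine the least area for general sets of positive measure. We do not have a formula for that case.

The upper bounds come from the next lemma, proved in Section~\ref{s:lines}. Let $e_\theta=(\cos\theta,\sin\theta)$, let $B$ be the closed disc of radius $2$ about the origin, and let $\lambda$ denote Lebesgue (outer) measure.

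\begin{lemma}\label{l:main}
There is a compact set $K\subset[0,8]\times[-\frac12,\frac12]$, whose projection to the first coordinate is $[0,8]$, such that for every compact $E\subset[-1,2]$
\[
\lambda\{x\in B:\ x\cdot e_\theta-h\in E\text{ for some }(\theta,h)\in K\}\le C\Capa(E).
\]
\end{lemma}

The appearance of capacity is suggested by the work of Babichenko, Peres, Peretz, Sousi and Winkler \cite{BPPSW}. They built optimal Besicovitch sets from the Cauchy process, and the polar sets of this process are those of logarithmic capacity zero. The main difficulty in Lemma~\ref{l:main} is that one $K$ has to serve for every $E$. We iterate Keich's construction \cite{Ke} with random shifts, and fix the shifts one scale at a time. The resulting recursion is that of an electrical network on a tree, as in Lyons' theorem on percolation \cite{Ly}, which was applied to Kakeya sets by Bateman and Katz \cite{BK}.

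In Section~\ref{s:rot} we pass to continuous motions by P\'al joins, as in \cite{Ko}, prove the lower bound by C\'ordoba's $L^2$ method, and deduce Theorems~\ref{t:main}--\ref{t:char}. Section~\ref{s:sharp} contains the proof of Theorem~\ref{t:sharp}.

Section~\ref{s:space} gives an application in $\R^3$. Call a compact set $X\subset\R^3$ \emph{thin from direction $d$} if, in some orthogonal coordinate system whose $y$-axis is parallel to $d$, the set
\[
E_y=\{x:(x,y,z)\in X\text{ for some }z\}
\]
has capacity zero for almost every $y$.

\begin{theorem}\label{t:space}
A compact subset of $\R^3$ that is thin from two non-parallel directions has the strong Kakeya property.
\end{theorem}

In \cite{Ko} this is obtained when the sets $E_y$ are finite, with bounded or integrable cardinality.

\section{Lines in every direction, proof of Lemma~\ref{l:main}}\label{s:lines}

\subsection{Notation and basic facts about capacity}
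Positive constants are denoted by $C$ and $c$. They may change from line to line, and are absolute unless we indicate otherwise. We write $e_\theta^\perp=(-\sin\theta,\cos\theta)$, and $E(\delta)$ for the closed $\delta$-neighbourhood of $E$.

We use the following standard facts about compact sets (see \cite{Ca}). Capacity is monotone and subadditive, $\Capa(E)\le1$, and $\Capa(E(\delta))\to\Capa(E)$ as $\delta\to0$. Countable sets have capacity zero, and sets of positive Hausdorff dimension have positive capacity. The capacity of an interval of length $\delta\le1/2$ lies between $c/\log(1/\delta)$ and $1/\log(1/\delta)$.

For a probability measure $\mu$ put $D_\mu(a)=(\mu\times\mu)\{|t-t'|\le a\}$. Then
\begin{equation}\label{e:energy}
\I(\mu)=1+\int_0^1D_\mu(a)\,\frac{da}a ,
\end{equation}
and
\begin{equation}\label{e:shift}
\sup_{z\in\R}\,(\mu\times\mu)\{|t-t'-z|\le5a\}\le12\sum_{k\in\mathbb Z}\mu\big([ka,(k+1)a)\big)^2\le12D_\mu(a).
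\end{equation}
Indeed, on the set in question $\lfloor t/a\rfloor-\lfloor t'/a\rfloor$ takes at most $12$ values, and for each of them we apply the Cauchy--Schwarz inequality.

\subsection{Construction of $K$}
The building block is a version of the construction in \cite{Ke}.

\begin{claim}\label{c:keich}
For every integer $n\ge1$ there is a function $\kappa_n:[0,1)\to[-10,10]$ such that for every $|w|\le2$ the $2\cdot4^{-n}$-neighbourhood of $\{w\phi-\kappa_n(\phi):\phi\in[0,1)\}$ has measure at most $20/n$.
\end{claim}

\begin{proof}
Let $a_k=-2+4k/n$. For $\phi=\sum_{k\ge1}\phi_k2^{-k}$, written in binary, let $\kappa_n(\phi)=\sum_{k\ge1} a_k\phi_k2^{-k}$. Given $w$, choose $1\le l\le n$ with $|w-a_l|\le4/n$. In the sum $\sum(w-a_k)\phi_k2^{-k}$ the terms with $k<l$ give at most $2^{l-1}$ different values, and the rest is at most $\frac4n\sum_{k\ge l}(k-l+1)2^{-k}=\frac{16}n2^{-l}$ in absolute value. So the measure is at most $2^{l-1}(\frac{32}n2^{-l}+4\cdot4^{-n})\le20/n$.
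\end{proof}

Let $j_0$ be a large absolute constant. For $j\ge j_0$ put
\[
n_j=4^j,\qquad\sigma_j=2^{-n_j},\qquad\rho_j=\sigma_j^2,\qquad r_j=n_j/160,
\]
so that $\sigma_{j+1}=\rho_j^2$. Let $\Theta_j=\rho_j\mathbb Z\cap[0,8)$, and let $\D_j$ be the subdivision of $[-1,2]$ into closed intervals of length $\rho_j$. The left endpoint of $I$ is denoted by $t_I$. The \emph{children} of $\theta\in\Theta_j$ are the points $\theta'=\theta+\rho_j\phi\in\Theta_{j+1}$ with $\phi\in[0,1)$. The children of $I\in\D_j$ are the intervals of $\D_{j+1}$ contained in $I$.

We define functions $h_j:\Theta_j\to\R$ by $h_{j_0}=0$ and
\[
h_{j+1}(\theta+\rho_j\phi)=h_j(\theta)+\omega_\theta+\rho_j\kappa_{n_j}(\phi).
\]
The \emph{shifts} $\omega_\theta$, $\theta\in\Theta_j$, satisfy $|\omega_\theta|\le\sigma_j-14\rho_j$, and will be chosen for each $j$ in Claim~\ref{c:step}. The compact sets
\[
K_j=\bigcup_{\theta\in\Theta_j}[\theta,\theta+\rho_j]\times\{h:|h-h_j(\theta)|\le\sigma_j-3\rho_j\}
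\]
decrease and project onto $[0,8]$. Hence $K=\bigcap K_j$ also projects onto $[0,8]$.

For $\theta\in\Theta_j$ and $I\in\D_j$ let
\[
T(\theta,I)=\{x\in B:|x\cdot e_\theta-h_j(\theta)-t_I|\le\sigma_j\},\qquad S(I)=\bigcup_{\theta\in\Theta_j}T(\theta,I).
\]
If $\theta'$ and $I'$ are children of $\theta$ and $I$, then
\begin{equation}\label{e:nest}
x\in T(\theta',I')\implies|x\cdot e_\theta-h_j(\theta)-t_I-\omega_\theta|\le14\rho_j\implies x\in T(\theta,I).
\end{equation}
In particular $S(I')\subset S(I)$. Moreover, if $x\in B$ and $x\cdot e_\theta-h\in I\in\D_j$ for some $(\theta,h)\in K_j$, then $x\in S(I)$. Since $\Capa(E(\rho_m))\to\Capa(E)$, Lemma~\ref{l:main} follows once we show that for every $m$ and every union $F$ of intervals of $\D_m$
\begin{equation}\label{e:goal}
\lambda\Big(\bigcup_{I\in\D_m,\ I\subset F}S(I)\Big)\le C\Capa(F).
\end{equation}

\subsection{Choosing the shifts}
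For $q:\D_j\to[0,\infty]$ and measurable $G\subset B$ define, with $0\cdot\infty=0$,
\[
Z_I=\frac{\rho_j}{2\sigma_j}\sum_{\theta\in\Theta_j}\one_{T(\theta,I)},\qquad Z^q=\sum_{I\in\D_j}q_IZ_I,\qquad\Phi_j(q,G)=\int_G\big(1-e^{-Z^q}\big).
\]
We have $\lambda(T(\theta,I))\le8\sigma_j$ and $\lambda(T(\theta,I)\cap T(\theta',I))\le C\sigma_j^2/(\sigma_j+|\sin(\theta-\theta')|)$. Summing these,
\begin{equation}\label{e:norms}
\int Z_I\le32,\qquad\int Z_I^2\le Cn_j\qquad(I\in\D_j).
\end{equation}
For $q:\D_{j+1}\to[0,\infty]$ define $\widehat q:\D_j\to[0,\infty)$ by
\[
\widehat q_I=\sum_{I'\text{ child of }I}\ \frac1{1/q_{I'}+r_{j+1}} .
\]
Call $G$ \emph{$j$-admissible} if it is obtained from $B$ by removing at most $n_j^3$ of the sets $S(I)$, $I\in\D_{j_0}\cup\dots\cup\D_j$.

\begin{claim}\label{c:step}
Given $h_{j_0},\dots,h_j$, the shifts $\omega_\theta$, $\theta\in\Theta_j$, can be chosen so that
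\begin{equation}\label{e:step}
\Phi_{j+1}(q,G)\le\Phi_j(\widehat q,G)+C/n_j
\end{equation}
for all $j$-admissible $G$ and all $q:\D_{j+1}\to[0,\infty]$ with $\sum_{I'}\min(q_{I'},1)\le n_j^3$.
\end{claim}

\begin{proof}
Write $n=n_j$ and $\tau=n^{-6}$. Call $q$ \emph{simple} if it is non-zero on at most $n^{10}$ intervals, and each of its values is either $\infty$ or a multiple of $\tau$ not exceeding $1/\tau$. Take the shifts independently and uniformly from their allowed range.

\emph{First step: the expectation.} Fix a simple $q$ and a point $x\in B$. For $\theta\in\Theta_j$ and $I'\in\D_{j+1}$ let
\[
W_{\theta,I'}=\frac{\rho_{j+1}}{2\sigma_{j+1}}\,q_{I'}\sum_{\theta'\text{ child of }\theta}\one_{T(\theta',I')}(x).
\]
Regard this for a moment as a function of $\omega_\theta\in\R$. Its integral is $\rho_jq_{I'}$. For $\theta'=\theta+\rho_j\phi$ we have $|x\cdot e_{\theta'}-x\cdot e_\theta-\rho_j\phi\,x\cdot e_\theta^\perp|\le\rho_j^2$, and $\rho_j=4^{-n}$. So by Claim~\ref{c:keich} with $w=x\cdot e_\theta^\perp$, the function vanishes outside a set of measure $b=20\rho_j/n$. Use $1-e^{-W}\le2W/(2+W)$ and Jensen's inequality on this set. As $\rho_j/(2b)=r_{j+1}$, we get
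\[
\int_\R\big(1-e^{-W_{\theta,I'}}\big)\,d\omega_\theta\le\frac{\rho_j}{1/q_{I'}+r_{j+1}},
\]
and this is also true if $q_{I'}=\infty$. By \eqref{e:nest}, for allowed shifts $W_{\theta,I'}=0$ unless $x\in T(\theta,I)$, where $I$ is the parent of $I'$. Since $1-e^{-W}$ is subadditive,
\[
\EE\big(1-e^{-\sum_{I'}W_{\theta,I'}}\big)\le\frac{z_\theta}{1-14\sigma_j},\qquad\text{where }z_\theta=\frac{\rho_j}{2\sigma_j}\sum_{I\in\D_j}\widehat q_I\one_{T(\theta,I)}(x).
\]
Here $z_\theta\le\sigma_jn^{10}$, so $1-z_\theta/(1-14\sigma_j)\ge e^{-(1+1/n)z_\theta}$ if $j_0$ is large. By independence,
\[
\EE e^{-Z^q(x)}\ge e^{-(1+1/n)Z^{\widehat q}(x)}\ge e^{-Z^{\widehat q}(x)}-1/n .
\]
Thus $\EE\Phi_{j+1}(q,G)\le\Phi_j(\widehat q,G)+4\pi/n$ for every $j$-admissible $G$.

\emph{Second step: all simple $q$.} McDiarmid's inequality \cite{Mc} states that if $Y$ is a function of independent variables, and changing the $i$th variable changes $Y$ by at most $c_i$, then $\mathbb P(Y\ge\EE Y+a)\le\exp(-2a^2/\sum c_i^2)$. By \eqref{e:nest}, changing one of the $8/\rho_j$ shifts affects $Z^q$ only on $2n^{10}$ strips of width $28\rho_j$. Hence it changes $\Phi_{j+1}(q,G)$ by at most $Cn^{10}\rho_j$. The probability that $\Phi_{j+1}(q,G)$ exceeds its mean by $1/n$ is therefore at most $\exp(-cn^{-22}4^n)$. There are at most $\exp(Cn^{11})$ pairs $(q,G)$ with $q$ simple and $G$ admissible. So if $j_0$ is large, we can fix the shifts so that \eqref{e:step} holds for all these pairs.

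\emph{Third step: general $q$.} Replace the values $q_{I'}\ge1/\tau$, of which there are at most $n^3$, by $\infty$. This does not decrease the left side of \eqref{e:step}. It increases $\sum\widehat q_I$ by at most $n^3\tau$, so by \eqref{e:norms} it increases the right side by at most $32n^{-3}$. We may thus assume that all finite values are less than $1/\tau$.

Now we round at random, as in Maurey's empirical method. Move each finite value, independently, to one of the two neighbouring multiples of $\tau$, preserving its mean, and call the result $p$. The expected number of non-zero values of $p$ is at most $n^3/\tau=n^9$. So $p$ is simple with probability at least $1-1/n$. The variance of a finite $p_{I'}$ is at most $\tau\min(q_{I'},1)$, hence by \eqref{e:norms}
\[
\EE\int_B\Big(\sum_{q_{I'}<\infty}(p_{I'}-q_{I'})Z_{I'}\Big)^2\le Cn\cdot\tau n^3=Cn^{-2}.
\]
Consequently
\[
\Phi_{j+1}(q,G)\le\EE\Phi_{j+1}(p,G)+\frac Cn\le\EE\Phi_j(\widehat p,G)+\frac Cn\le\Phi_j(\widehat q,G)+\frac Cn .
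\]
The last inequality holds because $\Phi_j(\widehat p,G)$ is a concave function of the finite values of $p$.
\end{proof}

\subsection{Showing that $K$ satisfies the estimate}
Choose the shifts by Claim~\ref{c:step} for $j=j_0,j_0+1,\dots$. We prove \eqref{e:goal} for a non-empty $F$. The first step is the usual comparison of logarithmic energy with energy on a tree, cf.~\cite{BP}.

Consider the probability measures $\mu$ on $F$ that have constant density on each interval of $\D_m$. For $j_0\le k\le m$ put
\[
\I_k(\mu)=\sum_{j=k+1}^mr_j\sum_{I\in\D_j}\mu(I)^2 .
\]
We have $D_\mu(a)\le12\sum_{I\in\D_j}\mu(I)^2$ for $a\le\rho_j$ by \eqref{e:shift}, and $D_\mu(a)\le2a/\rho_m$ for $a\le\rho_m$. So \eqref{e:energy} gives an absolute constant $C_1$ with
\begin{equation}\label{e:tree}
1/\Capa(F)\le\I(\mu)\le C_1\big(n_k+\I_k(\mu)\big).
\end{equation}
We may assume that $2C_1n_{j_0}\le1/\Capa(F)$, since otherwise \eqref{e:goal} is trivial. Let $k\le m$ be the largest index with $2C_1n_k\le1/\Capa(F)$. As $\I_m=0$, \eqref{e:tree} shows that $k<m$. Hence $1/n_k\le8C_1\Capa(F)$. It also shows that $\I_k(\mu)\ge n_k$ for all our measures.

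Let $\mu$ minimize $\I_k$. Take $I\in\D_m$ with $I\subset F$, and let $I_j\in\D_j$ contain $I$. Differentiating $\I_k$ in the direction of the uniform measure on $I$, we get $\sum_{j=k+1}^mr_j\mu(I_j)\ge\I_k(\mu)\ge n_k$. Multiply $\mu$ by $2/n_k$. From now on, then,
\begin{equation}\label{e:potential}
\mu(F)=\frac2{n_k}\le1,\qquad\sum_{j=k+1}^mr_j\mu(I_j)\ge2\quad(I\in\D_m,\ I\subset F).
\end{equation}

Declare every $I\in\D_k$ \emph{active}, with $d(I)=1$. Let $k\le j<m$, and let $I'$ be a child of an active $I\in\D_j$. If $r_{j+1}\mu(I')\ge d(I)$, we call $I'$ \emph{stopped}. Otherwise $I'$ is active, with
\[
d(I')=d(I)-r_{j+1}\mu(I')+1/n_{j+1}.
\]
For $I\in\D_j$ let $q^j_I=\mu(I)/d(I)$ if $I$ is active, $q^j_I=\infty$ if $I$ is stopped, and $q^j_I=0$ otherwise. Let $G_j$ be what remains of $B$ after removing $S(I)$ for all stopped intervals of level at most $j$.

An active $I\in\D_j$ has $d(I)\ge1/n_j$, and so a stopped $I\in\D_j$ has $\mu(I)\ge n_j^{-2}$. Hence $G_j$ is $j$-admissible, and $\sum\min(q^{j+1}_{I'},1)\le n_{j+1}^2\le n_j^3$. For every child $I'$ of an active $I\in\D_j$, whether stopped or active, the definitions give
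\[
\frac1{1/q^{j+1}_{I'}+r_{j+1}}\le\frac{\mu(I')}{d(I)} .
\]
Therefore $\widehat{q^{j+1}}\le q^j$. Put $\Psi_j=\lambda(B\setminus G_j)+\Phi_j(q^j,G_j)$. Since $Z^{q^{j+1}}=\infty$ on $G_j\setminus G_{j+1}$, Claim~\ref{c:step} gives
\[
\Psi_{j+1}=\lambda(B\setminus G_j)+\Phi_{j+1}(q^{j+1},G_j)\le\Psi_j+C/n_j .
\]
By \eqref{e:norms} we have $\Psi_k\le64/n_k$, so $\Psi_m\le C/n_k\le C\Capa(F)$.

Finally, no $I\in\D_m$ with $I\subset F$ is active, because \eqref{e:potential} would give $d(I)\le1-2+\sum_j1/n_j<0$. So each such $I$ lies in a stopped interval, and $S(I)\subset B\setminus G_m$. This proves \eqref{e:goal} and Lemma~\ref{l:main}.\qed

\section{Continuous motions, proofs of Theorems~\ref{t:main}--\ref{t:char}}\label{s:rot}

A \emph{position} is a triple $\gamma=(\theta,h,v)\in\R^3$, acting on the plane by
\[
\gamma(t,u)=(h+t)e_\theta+(v+u)e_\theta^\perp .
\]
We call $\theta$ its \emph{angle} and $\gamma(0,0)$ its \emph{corner}. A \emph{motion} is a continuous path of positions, and a \emph{full rotation} is a motion from $(0,0,0)$ to $(2\pi,0,0)$. We write $M[E]$ for the set swept by $E\times[0,1]$ during the motion $M$.

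\subsection{The motion}

\begin{lemma}\label{l:motion}
For all $0<\alpha,\delta\le1$ there is a full rotation $M$ such that for every compact $E\subset[0,1]$
\[
\lambda(M[E])\le C\Capa(E(\delta))+\frac C\delta\Big(\lambda(E(\alpha))+\frac{\lambda(E)}\alpha\Big).
\]
\end{lemma}

\begin{proof}
If $|h-h'|\le1$, we can move from $(\theta,h,0)$ to $(\theta,h',0)$ by a P\'al join. We turn about the corner by $\alpha/2$, slide parallel to the segments by $|h-h'|/\sin(\alpha/2)$, turn back about the corner, and slide to the target. During each turn $E\times[0,1]$ stays in a congruent copy of $E(\alpha)\times[-1,2]$. So the join sweeps area at most $C(\lambda(E(\alpha))+\lambda(E)/\alpha)$.

Let $N=\lceil4\pi/\delta\rceil$ and $\theta_i=2\pi i/N$, and choose $h_i$ with $(\theta_i,h_i)\in K$. For $0\le i<N$ rotate about the origin from $(\theta_i,h_i,0)$ to $(\theta_{i+1},h_i,0)$. Every point $x$ swept by $E\times[0,1]$ in this rotation lies in $B$ and satisfies $x\cdot e_{\theta_i}-h_i\in E(\delta)$. By Lemma~\ref{l:main}, these $N$ rotations together sweep area at most $C\Capa(E(\delta))$. We link them into a full rotation by $N+1$ joins.
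\end{proof}

\subsection{The lower bound}
For a probability density $f$ on $[-1,2]$ and a position $\gamma$, define $f_\gamma$ on the plane by $f_\gamma(\gamma(t,u))=f(t)\one_{[0,1]}(u)$. If $f'$ is another such density and the angles of $\gamma$ and $\gamma'$ differ by $\alpha\in(0,1]$, then
\begin{equation}\label{e:overlap}
\int f_\gamma f'_{\gamma'}\le\frac2\alpha\,\sup_{z\in\R}\iint_{|t-t'-z|\le4\alpha}f(t)f'(t')\,dt\,dt'.
\end{equation}
To see this, change variables to $t=x\cdot e_\theta-h$ and $t'=x\cdot e_{\theta'}-h'$. The Jacobian is $\sin\alpha\ge\alpha/2$, and $t-t'$ varies by at most $4\alpha$ on the support of $f_\gamma$, which has diameter less than $4$.

\begin{lemma}\label{l:lower}
Let $E\subset[0,1]$ be compact and let $U\subset[0,1]$ be a closed interval. In any motion during which the angle changes by at least $1$, the set $E\times U$ sweeps area at least $\lambda(U)^2\Capa(E)/48$.
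\end{lemma}

\begin{proof}
We may assume that the angle starts at $0$ and reaches $1$. Let $\gamma_\theta$ be the position at the first moment when the angle is $\theta$. Let $\mu$ be a probability measure on $E$, and let $f$ be its convolution with the uniform density on $[-\delta,\delta]$, where $0<\delta\le1$. The left side of \eqref{e:shift} does not increase under convolution. So by \eqref{e:overlap}, \eqref{e:shift} and \eqref{e:energy}, the function $g=\int_0^1f_{\gamma_\theta}\,d\theta$ satisfies
\[
\int g^2\le2\int_0^1\frac{24D_\mu(\alpha)}\alpha\,d\alpha\le48\,\I(\mu).
\]
The integral of $g$ over the set swept by $E(\delta)\times U$ is at least $\lambda(U)$. By the Cauchy--Schwarz inequality, this set has area at least $\lambda(U)^2/(48\,\I(\mu))$. As $\delta\to0$, these compact sets decrease to the set swept by $E\times U$.
\end{proof}

\subsection{Proofs of the main results}

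\begin{proof}[Proof of Theorem~\ref{t:main}]
The second statement is contained in Lemma~\ref{l:lower}. For the first, apply Lemma~\ref{l:motion} with $\alpha=n^{-1/2}$ and $\delta=n^{-\beta}$, where $\beta=\frac12(\frac12-s)$. For non-empty $E$ as in the theorem, the error term is at most
\[
Cn^{\beta+s-1/2}=Cn^{-\beta}\le C_s/\log n\le C_s\Capa(E).
\]
It remains to check that $\Capa(E(\delta))\le C_s\Capa(E)$. Let $\mu$ be a probability measure on $E(\delta)$. Spread the mass at each point uniformly over a nearest one of the intervals of length $1/n$ forming $E$, and call the result $\mu'$. No mass moves by more than $2\delta$. Hence $D_{\mu'}(a)\le D_\mu(5a)$ for $a\ge\delta$, and $D_{\mu'}(a)\le\min(1,2an)D_\mu(5\delta)$ for $a\le\delta$. By \eqref{e:energy} and \eqref{e:shift},
\[
\I(\mu')\le12\,\I(\mu)+12(2+\log n)D_\mu(\delta)\le C_s\I(\mu),
\]
since $(1+\beta\log n)D_\mu(\delta)\le\I(\mu)$.
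\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:family}]
Let $a=\sup_{E\in\mathcal E}\Capa(E)$. Each $E\in\mathcal E$ has a $\delta_E>0$ with $\Capa(E(2\delta_E))<a+\eps$. Then $\Capa(E'(\delta_E))<a+\eps$ for every $E'$ within Hausdorff distance $\delta_E$ of $E$. By compactness there is one $\delta$ with $\Capa(E(\delta))<a+\eps$ for all $E\in\mathcal E$. In the same way there is one $\alpha$ with $\lambda(E(\alpha))<\eps\delta$ for all $E\in\mathcal E$. Lemma~\ref{l:motion} gives $\lambda(M[E])\le Ca+C\eps$, and $\eps$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:char}]
If $\Capa(\overline E)=0$, then $\lambda(\overline E)=0$. By Theorem~\ref{t:family} we can reach any angle in arbitrarily small area, and P\'al joins then take care of translations.

Suppose that $\Capa(\overline E)>0$. There is a compact null set $E_0\subset\overline E$ of positive capacity: if $\lambda(\overline E)>0$, take a compact subset of Hausdorff dimension $1/2$ (see \cite[Chapter~8]{Ma}). Let $M=(\gamma_\tau)_{\tau\in[0,1]}$, $\gamma_\tau=(\theta(\tau),h(\tau),v(\tau))$, be a motion during which the angle changes by at least $1$. We show that almost every point swept by $E_0\times[\frac14,\frac34]$ lies in $M[E]$. By Lemma~\ref{l:lower} this gives $\lambda(M[E])\ge\Capa(E_0)/192$, which completes the proof.

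Let $x=\gamma_{\tau_0}(t,u)\notin M[E]$, where $t\in E_0$ and $u\in[\frac14,\frac34]$, and put $\phi_x(\tau)=x\cdot e_{\theta(\tau)}-h(\tau)$. Take a closed time interval $J\ni\tau_0$ with rational endpoints, on which the angle varies by at most $1$ and the second coordinate of $\gamma_\tau^{-1}(x)$ stays in $[0,1]$. The interval $\phi_x(J)$ misses $E$ but contains $t\in\overline E$, so $t$ is one of its endpoints. Thus $\max_J\phi_x\in E_0$ or $\min_J\phi_x\in E_0$. Fix $J$ and an angle $\theta$ attained on it. As functions of $x$, both $\max_J\phi_x$ and $\min_J\phi_x$ are continuous and increase at rate at least $\cos1$ in the direction $e_\theta$. By Fubini's theorem the preimages of $E_0$ are null sets, and there are only countably many $J$.
\end{proof}

\section{The limits of the estimate, proof of Theorem~\ref{t:sharp}}\label{s:sharp}

P\'al joins take the square far away. We show that the capacity bound fails when the square is kept in a bounded region, and then that the situations in Theorem~\ref{t:sharp} essentially force it to stay in one.

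The \emph{code} of $\gamma=(\theta,h,v)$ is $\gamma^*=(\theta,h)\in\R^2$, and $\Gamma^*$ is the set of codes of a set $\Gamma$ of positions. We write $\Hc$ for one-dimensional Hausdorff content, defined by diameters. Let $\gamma,\gamma'\in[0,1]\times[-R,R]^2$, and let $I\subset[0,1]$ be an interval of length $\delta$. If $\gamma(t,u)\in\gamma'(I\times[0,1])$ for some $(t,u)\in I\times[0,1]$, then taking the dot product with $e_{\theta'}$ gives
\begin{equation}\label{e:meet}
|(\theta'-\theta)(v+u)-(h'-h)|\le\delta+C_R|\theta'-\theta|^2 .
\end{equation}
In particular $|h'-h|\le\delta+C_R|\theta'-\theta|$ in this case. So we always have
\begin{equation}\label{e:tubes}
\lambda\big(\gamma(I\times[0,1])\cap\gamma'(I\times[0,1])\big)\le\frac{C_R\,\delta^2}{\delta+|\gamma^*-\gamma'^*|}.
\end{equation}

\subsection{Motions in a bounded region}
Let $\Gamma$ be a compact set of positions. We say that $p\in\Gamma^*$ is \emph{$r$-good} if some curve $Y\subset\R^2$ with $\Hc(Y\setminus\Gamma^*)\le r/4$ joins $p$ to a point of $\Gamma^*$ at distance at least $r$ from $p$.

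\begin{lemma}\label{l:bounded}
For all $R\ge1$ and $0<\eps<1$ there is a $T$ such that the following holds for all large $L$, with $r=e^{-L}$. There is a finite union $F\subset[\frac15,\frac45]$ of closed intervals $I$, with
\[
\exp(-L^T)\le\lambda(I)\le r\qquad\text{and}\qquad\sum_I\frac1{\log(1/\lambda(I))}\le4\eps,
\]
such that whenever $\Gamma\subset[0,1]\times[-R,R]^2$ is compact and $\Gamma^*$ has $N$ $r$-good points with $4r$-separated first coordinates, we have
\[
\lambda\Big(\bigcup_{\gamma\in\Gamma}\gamma\big(F\times[\tfrac15,\tfrac45]\big)\Big)\ge cNr .
\]
Here $c$ is an absolute constant.
\end{lemma}

We choose $\Lambda$ large in terms of $R$ and $\eps$, then an even integer $J$ large in terms of $\Lambda$, and then $L$ large in terms of $J$. Put $T=2J+1$ and
\[
\delta_j=\exp(-L^{j+1}),\qquad m_j=\lceil\eps L^{j+1}/J\rceil ,
\]
so that $\delta_0=r$. For $1\le j\le2J$ let $F_j\subset[\frac15,\frac45]$ consist of $m_j$ intervals of length $\delta_j$, at mutual distances at least $1/(4m_j)$. Let $F=\bigcup F_j$. The total number of intervals is polynomial in $L$, so we can arrange that any two of them are at distance at least $\sqrt r$. The conditions on the lengths clearly hold.

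The next claim says that near a good point $\Gamma^*$ is either very long or nearly straight at most scales, and that in both cases the segments overlap little. This dichotomy is in the spirit of Jones' travelling salesman theorem \cite{Jo}.

\begin{claim}\label{c:local}
Let $p_0$ be $r$-good. For at least $J/2$ indices $1\le j\le2J$ there is a probability measure $\nu$ on the pairs $(\gamma,U)$ with $\gamma\in\Gamma$, $|\gamma^*-p_0|<r$ and $U\in\{[\frac15,\frac25],[\frac35,\frac45]\}$, such that for every interval $I$ of $F_j$ the function $g_I=\delta_j^{-1}\int\one_{\gamma(I\times U)}\,d\nu$ satisfies $\int g_I^2\le\eps L^{j+1}/r$.
\end{claim}

\begin{proof}
Consider finite chains of points of $\Gamma^*$ starting at $p_0$. A step of length $d$ is \emph{short} if $d\le\delta_J$. A short step costs $d$, and any other step costs $\Lambda d$. Let $\Delta(p)$ be the infimum of the costs of the chains ending at $p$. Then $|\Delta(p)-\Delta(p')|$ is at most the cost of the step from $p$ to $p'$. Let $O$ be the open disc of radius $r$ about $p_0$.

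\emph{First case: $\Delta\ge\Lambda r/2$ on $\Gamma^*\setminus O$.} Extend $\Delta$ to a $\Lambda$-Lipschitz function on the plane. For the curve $Y$ belonging to $p_0$ we have $\Delta(Y)\supset[0,\Lambda r/2]$ and $\lambda(\Delta(Y\setminus\Gamma^*))\le\Lambda r/4$. Hence $X=\Delta(\Gamma^*)\cap[0,\Lambda r/2)$ has measure at least $\Lambda r/4$. For $a\in X$ choose, in a Borel way, $\gamma_a\in\Gamma$ with $\Delta(\gamma_a^*)=a$. Then $\gamma_a^*\in O$, and
\[
|\gamma_a^*-\gamma_b^*|\ge\max\big(|a-b|/\Lambda,\ \min(|a-b|,\delta_J)\big).
\]
Let $\nu$ be the distribution of $(\gamma_a,[\frac15,\frac25])$, with $a$ uniform in $X$. For every $j>J$, \eqref{e:tubes} gives
\[
\int g_I^2\le\frac{C_R}{\Lambda r}\big(L^{j+1}+\Lambda L^{J+1}\big)\le\frac{\eps L^{j+1}}r .
\]

\emph{Second case: some chain ending outside $O$ costs less than $\Lambda r/2$.} Take such a chain, with cost within $\delta_J$ of the infimum over all chains ending outside $O$, and stop it at its first point outside $O$. Parametrize the resulting polygon by arc length, and extend it by constants to a map $y:\R\to\R^2$. Its length is between $r$ and $\Lambda r$, and the steps that are not short have total length less than $r/2$. So the set $X$ of parameters belonging to short steps has measure at least $r/2$. For each short step choose a position in $\Gamma$ whose code is its initial point, and call it $\gamma_a$ for the parameters $a$ of this step. Thus $|\gamma_a^*-y(a)|\le\delta_J$. Replacing a part of the chain by a single step cannot save more than $\delta_J$, so
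\begin{equation}\label{e:chord}
|a-b|\le\Lambda|\gamma_a^*-\gamma_b^*|+2\delta_J\qquad(a,b\in X).
\end{equation}

Let $w_\tau(a)=(y(a+\tau)-y(a))/\tau$. The Fourier transform of $w_\tau$ is that of $y'$ multiplied by $(e^{i\tau\xi}-1)/(i\tau\xi)$. For $\delta_j\le|\tau|\le\delta_{j-1}$, the multipliers of $w_\tau$ and $w_{\delta_{j-1}}$ differ by at most $C\min(1,\delta_{j-1}|\xi|,(\delta_j|\xi|)^{-1})$. The sum over $j$ of the squares of these bounds is at most $C$. Since $\|y'\|_2^2\le\Lambda r$, Plancherel's theorem shows that at least $J/2$ indices $1\le j\le J$ satisfy
\begin{equation}\label{e:flat}
\sup_{\delta_j\le|\tau|\le\delta_{j-1}}\|w_\tau-w_{\delta_{j-1}}\|_2^2\le C\Lambda r/J .
\end{equation}

Fix such a $j$. For $a\in X$ write $w=(w^1,w^2)=w_{\delta_{j-1}}(a)$, and let $v$ be the third coordinate of $\gamma_a$. One of the two intervals in the claim, which we call $U_a$, satisfies
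\[
|w^1(v+u)-w^2|\ge c_R|w|\qquad\text{for all }u\in U_a .
\]
Indeed, if $|w^2|\ge2(R+1)|w^1|$, then both do. Otherwise take one at distance at least $1/10$ from the zero of this affine function of $u$. Let $\nu$ be the distribution of $(\gamma_a,U_a)$, with $a$ uniform in $X$.

Suppose that $a,a+\tau\in X$, that $L\delta_j\le|\tau|\le\delta_{j-1}$, and that $\gamma_a(I\times U_a)$ meets $\gamma_{a+\tau}(I\times[0,1])$. Dividing \eqref{e:meet} by $|\tau|$, we get $|w_\tau^1(a)(v+u)-w_\tau^2(a)|\le C_R/L$ for some $u\in U_a$. On the other hand $|w_\tau(a)|\ge1/(2\Lambda)$ by \eqref{e:chord}. By the choice of $U_a$ this forces $|w_\tau(a)-w|\ge c_{R,\Lambda}$. By \eqref{e:flat}, for each such $\tau$ this happens only for a set of $a$ of measure at most $C_{R,\Lambda}r/J$. For the other $\tau$ we just use $\lambda(X)\le\Lambda r$. By \eqref{e:tubes} and \eqref{e:chord}, each intersection has area at most $C_{R,\Lambda}\delta_j^2/(\delta_j+|\tau|)$. Integrating in $a$ and $\tau$,
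\[
\int g_I^2\le\frac{C_{R,\Lambda}}r\Big(\log L+\frac{L^{j+1}}J+L^j\Big)\le\frac{\eps L^{j+1}}r .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:bounded}]
Let $p_l=(\theta_l,h_l)$, $1\le l\le N$, be the good points, with $\theta_l$ increasing. For each $l$ take exactly $J/2$ indices $j$ from Claim~\ref{c:local}, with the corresponding functions $g_{l,I}$, and put
\[
g_l=\frac2J\sum_j\frac1{m_j}\sum_{I\text{ in }F_j}g_{l,I},\qquad g=\frac1N\sum_lg_l .
\]
Then $\int g=1/5$, and $g$ vanishes outside the set in the lemma. On the support of $g_{l,I}$ the number $x\cdot e_{\theta_l}-h_l$ is within $C_Rr$ of $I$. So for fixed $l$ these supports are disjoint, and
\[
\int g_l^2\le\frac4{J^2}\sum_j\frac{\eps L^{j+1}}{m_jr}\le\frac2r .
\]
Next, $g_l$ is at most an average of functions $f_\gamma$, where $f$ is the uniform density on some $F_j$ and $|\gamma^*-p_l|<r$. Such a density gives mass at most $C(\alpha+1/m_1)$ to any interval of length $8\alpha$. So for $l\ne l'$, \eqref{e:overlap} gives
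\[
\int g_lg_{l'}\le C\Big(1+\frac1{m_1r|l-l'|}\Big).
\]
Since $Nr\le1$ and $m_1\ge L=\log(1/r)$, we obtain $\int g^2\le C/(Nr)$. The Cauchy--Schwarz inequality completes the proof.
\end{proof}

\subsection{A set of small capacity that sweeps a large area}

\begin{proof}[Proof of Theorem~\ref{t:sharp}(a)]
Let $0<\eps<1$, $\eta=e^{-1/\eps}$ and $R=1/\eta+3$. Take $F$ from Lemma~\ref{l:bounded} and let $E=[0,\eta]\cup F$, so that $\Capa(E)\le5\eps$. Let $M$ be a full rotation with $\lambda(M[E])\le1$. The set $E\times[0,1]$ contains a disc of diameter $\eta$, and the path of its centre has diameter at most $1/\eta$. Hence $|h|,|v|\le R$ throughout $M$. Let $\Gamma$ be a piece of $M$ along which the angle goes from $0$ to $1$ within $[0,1]$. Every point of $\Gamma^*$ is $r$-good, so the lemma applies with $N\ge1/(4r)$, and gives $\lambda(M[E])\ge c/4$.
\end{proof}

\subsection{The exponent $1/2$}

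\begin{proof}[Proof of Theorem~\ref{t:sharp}(b)]
Suppose that the statement holds for $s=1/2$ with some constant $A$. Below, $C$ and $c$ may depend on $A$, and $o(1)$ refers to $n\to\infty$. Let $M$ be a piece of the given rotation along which the angle goes from $0$ to $1$ within $[0,1]$. Call the intervals $[\frac{i-1}n,\frac in]$ \emph{basic}.

\emph{First step: two inequalities.} For a union $H$ of basic intervals, let $k_H(x)$ be the number of basic $I\subset H$ with $x\in M[I]$. Pick $\lfloor\sqrt n\rfloor$ basic intervals independently and uniformly, and let $E$ be the union of those lying in $H$. Then $x\in M[E]$ with probability at least $c\min(1,k_H(x)/\sqrt n)$. So our assumption gives
\begin{equation}\label{e:many}
\int\min\big(1,k_H/\sqrt n\big)\le C\Capa(H).
\end{equation}
Let $P$ be a compact set of positions of $M$ with $|h|,|v|\le R$ and $b=\Hc(P^*)>0$. By Frostman's lemma \cite[Theorem~8.8]{Ma} there is a probability measure on $P^*$ giving mass at most $C\rho/b$ to every disc of radius $\rho$. Lift it to a measure $\nu$ on $P$, and let $w_H(x)=\nu\{\gamma:x\in\gamma(H\times[0,1])\}$. By the Cauchy--Schwarz inequality $w_H^2\le k_H\sum_Iw_I^2$, where $I$ runs over the basic intervals. Hence \eqref{e:tubes} gives
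\begin{equation}\label{e:few}
\int_{\{w_H>0\}}\frac{w_H^2}{k_H}\le\frac{C_R\log n}{nb}.
\end{equation}

\emph{Second step: where the turning takes place.} Tile the plane by closed unit squares $Q$ with centres $z_Q$, called \emph{cells}. Let $P_Q$ be the set of positions of $M$ with corner in $Q$. Moving the origin to $z$ replaces the code $(\theta,h)$ by $(\theta,h-z\cdot e_\theta)$, which is a $(1+|z|)$-Lipschitz map. Let $b_Q$ be the content of $P_Q^*$ when the origin is at $z_Q$.

Take $H=[0,1]$. By \eqref{e:many} the whole square sweeps area at most $C\sqrt n$, so the corner visits at most $C\sqrt n$ cells. If $b_Q>0$, apply \eqref{e:few} to $P_Q$ with the origin at $z_Q$. The function $w_H\le1$ has integral $1$ and is supported within distance $3$ of $z_Q$, so $w_H\ge c$ on a set of measure at least $c$. By \eqref{e:few}, $k_H\ge cnb_Q/\log n$ on at least half of this set. These sets have bounded overlap, so \eqref{e:many} gives
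\[
\sum_Q\min\big(1,\sqrt n\,b_Q/\log n\big)\le C .
\]
Call $Q$ \emph{heavy} if $b_Q\ge\log n/\sqrt n$, and \emph{light} otherwise. There are at most $C$ heavy cells, and
\begin{equation}\label{e:light}
\sum_{Q\text{ light}}b_Q\le C\log n/\sqrt n .
\end{equation}

Put $L=(\log\log n)^2$ and $r=e^{-L}$. Call an angle \emph{exceptional} if it is within $2r$ of some $\theta$ such that $|(z_Q-z_{Q'})\cdot e_\theta|\le2$ for two heavy cells with $|z_Q-z_{Q'}|\ge R-1$. Fix $R$, depending only on $A$, so large that the exceptional angles in $[0,1]$ have measure at most $1/2$ for large $n$. By \eqref{e:light}, the angles attained in light cells have measure $o(1)$. So for some heavy cell $Q_0$, the non-exceptional angles attained in $P_{Q_0}$ have measure at least $c$. We move the origin to $z_{Q_0}$.

\emph{Third step: the set $\Gamma$.} Fix a small $\eps>0$, take $T$ and $F$ from Lemma~\ref{l:bounded}, and put $\delta=\exp(-2L^T)=n^{-o(1)}$. Divide $[0,1]\times[-R,R]^2$ into at most $C\delta^{-3}$ closed boxes with sides at most $\delta$. Call a box \emph{rich} if the codes of the positions of $M$ in it have content at least $\delta^4$. Let $\Gamma$ be the set of positions of $M$ in rich boxes. The codes coming from the other boxes have total content at most $C\delta$.

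Let $H$ be the union of the basic intervals meeting $F(\sqrt\delta)$. This enlarges each interval of $F$ at most fivefold, so $\Capa(H)\le8\eps$. Apply \eqref{e:few} to the positions of $M$ in a rich box. We have $w_H=1$ on $\gamma(F\times[\frac15,\frac45])$ for every $\gamma$ in the box, and the set where $w_H=1$ and $k_H<\sqrt n$ has measure at most $C\delta^{-4}\log n/\sqrt n$. Summing over the boxes and using \eqref{e:many},
\begin{equation}\label{e:small}
\lambda\Big(\bigcup_{\gamma\in\Gamma}\gamma\big(F\times[\tfrac15,\tfrac45]\big)\Big)\le\lambda\{k_H\ge\sqrt n\}+\frac{C\log n}{\delta^7\sqrt n}\le C\eps+o(1).
\end{equation}

\emph{Fourth step: good points.} The non-exceptional angles attained in $P_{Q_0}\cap\Gamma$ have measure at least $c-C\delta$. So we can choose at least $c/r$ positions in $P_{Q_0}\cap\Gamma$ whose angles are non-exceptional and $10r$-separated. Let $p_l$ be their codes. From each of them follow $M$, forwards or backwards, until the code is first at distance $2r$ from $p_l$. Call this piece $M_l$. Along $M_l$ we have $|h|\le1$. As the angle of $p_l$ is not exceptional, every heavy cell visited by $M_l$ has $|z_Q|<R-1$. So the positions of $M_l$ with corner in a heavy cell lie in our boxes.

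Let $D=\sqrt n/\log^2n$. If the corner gets to distance $D$ from the origin during $M_l$, then it visits at least $cD$ cells at distance at least $D/2$. Two different pieces cannot both visit such a cell: they have $|h|\le1$ and their angles differ by at least $6r$, so their common cells lie within distance $C/r=o(D)$ of the origin. Hence at most $C\log^2n=o(1/r)$ pieces get this far. We discard them.

For the remaining pieces, \eqref{e:light} gives
\[
\Hc\Big(\bigcup_lM_l^*\setminus\Gamma^*\Big)\le CD\frac{\log n}{\sqrt n}+C\delta=o(1).
\]
The curves $M_l^*$ have diameter at most $4r$, and their projections to the first axis are $6r$-separated. So $\sum_l\diam(V\cap M_l^*)\le C\diam V$ for every set $V$. It follows that $\sum_l\Hc(M_l^*\setminus\Gamma^*)=o(1)$, and so all but $o(1/r)$ of the pieces satisfy $\Hc(M_l^*\setminus\Gamma^*)\le r/4$. Such a curve $M_l^*$ crosses the annulus $r\le|p-p_l|\le2r$, and therefore has a point of $\Gamma^*$ in it. Thus $p_l$ is $r$-good.

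We have found at least $c/r$ good points, where $c$ does not depend on $\eps$. For small $\eps$ and large $n$, Lemma~\ref{l:bounded} contradicts \eqref{e:small}.
\end{proof}

\section{The strong Kakeya property in $\R^3$}\label{s:space}

We follow the reduction in \cite{Ko}, with Lemma~\ref{l:motion} as the planar input.

\begin{proof}[Proof of Theorem~\ref{t:space}]
Let $X$ be the set. Let $\mathcal G$ consist of the isometries that can be reached from the identity while $X$ sweeps arbitrarily small volume. Reversing and concatenating motions shows that $\mathcal G$ is a group.

Take coordinates belonging to one of the two directions. After scaling and translating we may assume that $X\subset[0,1]^3$. Almost every $E_y$ has measure zero, so $X$ sweeps zero volume when it slides parallel to the $z$-axis. Since $X$ is a compact null set, it sweeps small volume when it is turned by a small angle about an axis through one of its points. Hence P\'al joins show that $\mathcal G$ contains all translations.

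Now perform the motion of Lemma~\ref{l:motion} in the coordinates $(x,z)$, keeping $y$ fixed. By Fubini's theorem the volume swept is at most
\[
C\int_0^1\Capa(E_y(\delta))\,dy+\frac C\delta\int_0^1\lambda(E_y(\alpha))\,dy .
\]
The integrands are bounded, and they are upper semicontinuous because $X$ is compact. By dominated convergence we can make the first term small by the choice of $\delta$, and then the second by the choice of $\alpha$. As $\mathcal G$ contains the translations, it contains all rotations about the $y$-axis. The same applies to the other direction. The rotations about two non-parallel axes through the origin generate $SO(3)$ (see, for instance, \cite[Section~4]{Ko}), so $\mathcal G$ contains every orientation preserving isometry.
\end{proof}

\begin{cor}
If a compact set $A\subset\R^2$ has $\sigma$-finite one-dimensional Hausdorff measure, then $A\times[0,1]$ has the strong Kakeya property.
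\end{cor}

\begin{proof}
In each direction, almost every line meets a set of finite length in finitely many points \cite[Theorem~7.7]{Ma}. So almost every line meets $A$ in a countable compact set, which has capacity zero. Thus $A\times[0,1]$ is thin from every horizontal direction.
\end{proof}

\end{document}
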